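\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}
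\newcommand{\cW}{\mathcal W}\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}
\newcommand{\mv}{\mathrm{mv}}
\newcommand{\Xmax}{\cX^{\max}}
\newcommand{\sm}{\smallsetminus}

\begin{document}
\title[A direct proof of canonical reduction of stabilizers]
{A direct proof of canonical reduction of stabilizers for Artin stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Edidin and Rydh proved that an Artin stack with a stable good moduli space
is transformed, by a canonical sequence of saturated blowups, into a stack
all of whose points are stable. We give a short proof of their theorem in its
full generality. The centers are defined by a global formula in terms of the
inertia stack, and the stabilizers are shown to shrink by one argument which
covers smooth and singular stacks over any noetherian base. The \'etale local
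structure theorems of Alper, Hall and Rydh are not used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let a reductive group act linearly on a smooth projective variety, and suppose
that there is a stable point. Kirwan \cite{Kir85} showed that the strictly
semistable points can be removed by repeatedly blowing up the semistable points
with the largest stabilizers and discarding what becomes unstable. Reichstein
\cite{Rei89} described the discarded locus for general smooth centers.

Edidin and Rydh \cite[Theorem 2.11]{ER21} extended Kirwan's procedure to Artin
stacks with stable good moduli spaces, allowing arbitrary singularities and an
arbitrary noetherian base. Their proof begins with a representation and passes
in turn to smooth affine schemes, to smooth stacks over a field, to smooth
stacks over a base, and to singular stacks. These steps use a comparison of
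saturated blowups with Reichstein transforms, Luna's fundamental lemma, and
embeddings into smooth stacks. The reductions and the construction of the
centers both rest on the \'etale local structure theorems of Alper, Hall and
Rydh \cite{AHR20,AHR26}, and hence on Tannaka duality and equivariant Artin
algebraization. The variants over $\mathbb C$ due to Savvas \cite{Sav20} and to
Hekking, Rydh and Savvas \cite{HRS22} also use these \'etale charts.

In this paper we prove the theorem of Edidin and Rydh (Theorem \ref{thm.main})
without any of these reductions or tools. We use the basic properties of good
moduli spaces \cite{Alp13} and tame stacks \cite{AOV08}, and no result of
\cite{ER21} is assumed.

\subsection*{Outline of the proof of Theorem \ref{thm.main}}
\subsubsection*{The center}
Let $n$ be the largest dimension of a stabilizer of $\cX$. In a linearly
reductive group, a sufficiently divisible power map kills both the component
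group and the non-reduced structure. We therefore take the schematic image
$\cH$ of such a power map on the inertia stack. The locus $\Xmax$ over which
$\cH$ is smooth of relative dimension $n$ is cut out by a sum $\cI$ of Fitting
ideals (Definition \ref{def.max}).

This definition is global, so nothing has to be glued, and its properties can
be checked after base change to complete local rings over the good moduli
space. There $\cX$ is a quotient of an affine scheme, for elementary reasons
given in Appendix \ref{app.local}, and $\Xmax$ is a fixed locus.

\subsubsection*{The blowup}
Let $x$ be a point of $\Xmax$ and let $H_x$ be the reduced identity component
of its stabilizer. The fiber of $\cI$ at $x$ has no $H_x$-invariants. A point
above $x$ of the blowup of $\cI$ gives a one-dimensional quotient of this
fiber. If the point is fixed by $H_x$, then $H_x$ acts on the quotient by a
non-trivial character, so every invariant section of positive degree vanishes
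there. Hence the point is not in the saturated blowup. No smoothness is
involved in this argument.

\subsubsection*{Sources}
The statement, the algorithm and the notion of saturated blowup are due to
Edidin and Rydh. Lemma \ref{lem.stable} and Proposition \ref{prop.blowup} are
also theirs, and we give condensed proofs. The character above appears, for a
representation, in \cite[Proposition 5.4]{ER21}. The splitting of a coordinate
ring into fixed and moving parts is classical, and underlies the intrinsic
blowups of Kiem, Li and Savvas \cite{KLS17,Sav20}. The results of the appendix
are special cases of results in \cite{AHR20,AHR26}. What we believe to be new
is the formula for $\Xmax$, and the direct route from it to the theorem.

\subsection*{Conventions and notation}
Throughout, $\cX$ is an Artin stack with affine diagonal, of finite type over a
noetherian algebraic space $S$. We write $I\cX$ for its inertia stack, $G_x$ for
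the stabilizer of a geometric point $x$, and
\[
H_x=(G_x^0)_{\mathrm{red}},\qquad d(x)=\dim G_x .
\]
The function $d$ is upper semicontinuous. A closed subgroup of $G_x$ of
dimension $d(x)$ contains $H_x$. The fiber $F(x)$ of a coherent sheaf $F$ is a
representation of $G_x$.

A stack is \emph{tame} if its inertia is finite and its stabilizers are linearly
reductive \cite[Theorem 3.2]{AOV08}. If $\cX$ is smooth over $S$, a divisor
$\sum m_i\cE_i$ with $m_i>0$ is \emph{snc} if the $\cE_i$ are effective Cartier
divisors and the intersection of any $j$ of them is smooth over $S$ and of
codimension $j$.

\section{Stable points and statement of the main theorem}

\subsection{Stable points}
A quasi-compact morphism $\pi\colon\cX\to X$ to an algebraic space is a
\emph{good moduli space} if $\pi_*\cO_\cX=\cO_X$ and $\pi$ is
\emph{cohomologically affine}, that is, $\pi_*$ is exact on quasi-coherent
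sheaves. From now on $\cX$ has a good moduli space. We use the following facts.
\begin{enumerate}
\item[(G1)] The morphism $\pi$ is surjective and closed, is initial among maps
to algebraic spaces, and remains a good moduli space after any base change.
The space $X$ is noetherian and $\pi_*$ preserves coherence
\cite[Proposition 4.7, Theorems 4.16 and 6.6]{Alp13}.
\item[(G2)] Each fiber of $\pi$ has a unique closed point. Its stabilizer is
linearly reductive, and has larger dimension than the stabilizer of any other
point of the fiber \cite[Propositions 9.1 and 12.14]{Alp13}.
\end{enumerate}
By (G1), $\cX\to S$ factors through $X$, so $\pi$ is of finite type.

\begin{definition}[\cite{ER21}]
A point of $\cX$ is \emph{stable} if it is the only point in its fiber of $\pi$,
and \emph{properly stable} if moreover its stabilizer is finite. The set of
stable points is denoted $\cX^s$. The morphism $\pi$ is (\emph{properly})
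\emph{stable} if the (properly) stable points are dense.
\end{definition}

\begin{lemma}\label{lem.stable}
A point $x$ which is closed in its fiber is stable if and only if $d$ is
constant near $x$. In particular, $\cX^s$ is open, and the stable points of the
locus where $d$ is maximal are the interior points of that locus.
\end{lemma}
\begin{proof}
Every neighborhood of $x$ contains the whole fiber. So if $d$ is constant near
$x$, then $x$ is stable by (G2).

Conversely, let $\delta(z)$ be the dimension at $z$ of the fiber of $\pi$
through $z$. It is upper semicontinuous, by Chevalley's theorem on smooth
charts. The geometric fiber contains $BG_z$, so $\delta(z)\ge -d(z)$. If $x$ is
stable, then $d$ is constant on its geometric fiber. By (G2) that fiber has
only one point, so $\delta(x)=-d(x)$. For $z$ near $x$ we get
\[
-d(z)\le\delta(z)\le\delta(x)=-d(x)\le -d(z).
\]

It follows that $\cX\sm\cX^s=\pi^{-1}\pi(Z)$, where $Z$ is the closed set on
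which $d$ fails to be locally constant. Finally, a point where $d$ is maximal is
closed in its fiber by (G2).
\end{proof}

\subsection{The main theorem}
Saturated blowups are recalled in Section \ref{sec.blowup}.

\begin{theorem}[Edidin--Rydh]\label{thm.main}
Suppose that $\pi\colon\cX\to X$ is stable, and let $\cE\subset\cX$ be an
effective Cartier divisor, which may be empty. One can construct, canonically
and independently of $\cE$, a sequence
\[
\cX_r\xrightarrow{f_r}\cdots\xrightarrow{f_2}\cX_1\xrightarrow{f_1}\cX_0=\cX
\]
of saturated blowups with centers $\cC_\ell\subset\cX_\ell$ such that, with
$\pi_0=\pi$ and $\cE_0=\cE$, the following hold for $0\le\ell<r$.
\begin{enumerate}
\item[(1a)] The points of $\cC_\ell$ are those points of $\cX_\ell\sm\cX_\ell^s$
at which $d$ attains its maximum on $\cX_\ell\sm\cX_\ell^s$.
\item[(1b)] The inverse image
$\cE_{\ell+1}=f_{\ell+1}^{-1}(\cC_\ell)+f_{\ell+1}^{-1}(\cE_\ell)$ of
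$\cC_\ell\cup\cE_\ell$ is an effective Cartier divisor.
\item[(1c)] When $\cX$ is smooth over $S$ and $\cE$ is snc, the stacks
$\cC_\ell$ and $\cX_{\ell+1}$ are smooth over $S$ and $\cE_{\ell+1}$ is snc.
\item[(2a)] $\cX_{\ell+1}$ has a stable good moduli space
$\pi_{\ell+1}\colon\cX_{\ell+1}\to X_{\ell+1}$, which is properly stable when
$\pi$ is.
\item[(2b)] $f_{\ell+1}$ identifies $\cX_{\ell+1}\sm f_{\ell+1}^{-1}(\cC_\ell)$
with $\cX_\ell\sm\pi_\ell^{-1}\pi_\ell(\cC_\ell)$, and
$\cX^s_{\ell+1}\sm\cE_{\ell+1}$ with $\cX^s_\ell\sm\cE_\ell$.
\item[(2c)] The induced map $X_{\ell+1}\to X_\ell$ is a blowup. It is an
isomorphism over $X_\ell\sm\pi_\ell(\cC_\ell)$, which contains
$\pi_\ell(\cX_\ell^s)$.
\item[(3)] On $\cX_{\ell+1}\sm\cX_{\ell+1}^s$, the function $d$ is strictly less
than its maximum on $\cX_\ell\sm\cX_\ell^s$.
\end{enumerate}
At the end of the sequence:
\begin{enumerate}
\item[(4a)] $\cX_r=\cX_r^s$, the map $\pi_r$ is a homeomorphism, and $d$ is
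locally constant on $\cX_r$.
\item[(4b)] $\cX_r\to\cX$ restricts to an isomorphism over $\cX^s$, under which
$\cX_r\sm\cE_r=\cX^s\sm\cE$. Thus $\cX^s$ is schematically dense in $\cX_r$.
\item[(4c)] When $\pi$ is properly stable, $\cX_r$ is tame with coarse moduli
space $X_r$.
\item[(4d)] $\cX_r$ is a gerbe over a tame stack whenever $\cX^s\sm\cE$ is one,
and this is the case when $\cX^s$ is reduced.
\end{enumerate}
The tame stack in \textup{(4c)} or \textup{(4d)} is separated exactly when $X$ is.
\end{theorem}

\begin{remark}
The divisor $\cE_{\ell+1}$ acquires multiplicities when a component of
$\cC_\ell$ lies in $\cE_\ell$, which is why we allow them in snc divisors. In
the smooth case they may be dropped at each step, since the remaining
assertions involve only the support.
\end{remark}

\section{Saturated blowups}\label{sec.blowup}
Let $\cC\subset\cX$ be a closed substack with ideal $\cJ$, and let
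$\cA=\bigoplus_{m\ge0}\cJ^m$. On the blowup $\Proj_\cX\cA$, the line bundle
$\cL=\cO(1)$ is the ideal of the exceptional divisor.

\begin{definition}[\cite{ER21}]
The \emph{saturated blowup} $f\colon\cX'\to\cX$ with center $\cC$ is the open
substack of $\Proj_\cX\cA$ of points at which, for some $m>0$, the line bundle
$\cL^m$ is generated by an \'etale-local section of $\pi_*(\cJ^m)$.
\end{definition}

The morphism $f$ is representable, separated and of finite type, so $\cX'$
satisfies our conventions. The inverse image $\cF=f^{-1}(\cC)$ is an effective
Cartier divisor, so $\cX'\sm\cF$ is schematically dense in $\cX'$.

\begin{proposition}\label{prop.blowup}
\leavevmode
\begin{enumerate}
\item $X'=\Proj_X\pi_*\cA$ is a good moduli space of $\cX'$ and a blowup of $X$.
\item Both $f$ and $X'\to X$ are isomorphisms over $X\sm\pi(\cC)$, and the
inverse image of $X\sm\pi(\cC)$ in $\cX'$ is $\cX'\sm\cF$. In particular, a point
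of $\cX'\sm\cF$ is stable if and only if its image in $\cX$ is stable.
\end{enumerate}
\end{proposition}
\begin{proof}
We work over the members of a finite affine \'etale cover of $X$. Put
$B=\Gamma(\cX,\cA)$. By definition $\cX'$ is the union of the stacks
$\Spec_\cX\cA_{(s)}$ for homogeneous $s\in B_+$. Such a stack is the inverse image
of $\Spec B_{(s)}\subset X'$. It is affine over $\cX$, hence cohomologically
affine, and its ring of functions is $B_{(s)}$. So $\cX'\to X'$ is a good moduli
space. Likewise $\Spec_\cX\cA\to\Spec B$ is a good moduli space, so the graded
ring $B$ is noetherian by (G1), hence finitely generated over $B_0$. For
sufficiently divisible $e$ the ring $\bigoplus_m B_{em}$ is then generated in
degree one, so it is the Rees algebra of the ideal $B_e\subset B_0$. This proves
(1).

Over $X\sm\pi(\cC)$ the ideal $\cJ$ is trivial, so both maps are isomorphisms and
$\cF$ is empty. Conversely, let $x'\in\cX'\sm\cF$, and let $s\in B_m$ with $m>0$
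generate $\cL^m$ at $x'$. As a function on $X$, $s$ vanishes on $\pi(\cC)$ but not
at the image of $x'$.
\end{proof}

\section{Power maps and fixed loci}\label{sec.fixed}
In this section $n$ is the maximum of $d$ on $\cX$.

\subsection{The maximal locus}
For $q\ge1$ let $[q]\colon I\cX\to I\cX$ be the $\cX$-morphism $g\mapsto g^q$. Its
schematic image decreases when $q$ is replaced by a multiple. Since $I\cX$ is
noetherian, the image is the same for all sufficiently divisible $q$. Call it
$\cH$. It is a closed substack of $I\cX$ containing the unit section.

\begin{definition}\label{def.max}
Let $\cP^m$ be the structure sheaf of the $m$th infinitesimal neighborhood of the
unit section in $\cH$, viewed as a coherent sheaf on $\cX$. Let $\Xmax\subset\cX$
be the closed substack with ideal
\[
\cI=\sum_{m\ge0}\Fitt_{\binom{m+n}{n}-1}(\cP^m).
\]
\end{definition}

Recall that Fitting ideals commute with base change. If $P$ is a quotient of a
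locally free sheaf $Q$ of rank $\rho$, then $\Fitt_i(P)$ is the unit ideal for
$i\ge\rho$, and $\Fitt_{\rho-1}(P)=0$ if and only if $P=Q$.

\subsection{Local models}
We compute $\cI$ using the following statement, which is proved in Appendix
\ref{app.local}.

\begin{proposition}\label{prop.model}
Let $\Spec k\to X$ be a geometric point and let $x$ be the closed point of its
fiber. The geometric point extends to a flat morphism $\Spec R\to X$, with $R$ a
complete noetherian local ring with residue field $k$, such that
\[
\cX\times_X\Spec R\cong[U/G].
\]
Here $U=\Spec A$ is of finite type over $R$, the group scheme $G/R$ has special
fiber $G_x$, and $x$ is the image of a fixed point $u\in U(k)$. In addition:
\begin{enumerate}
\item[(i)] if $k$ has characteristic $0$, then $k\subset R$ and
$G=G_x\otimes_kR$;
\item[(ii)] otherwise, $G$ is an extension of a finite constant group by a
diagonalizable group $D(M)$.
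\end{enumerate}
\end{proposition}

We call $[U/G]$ a \emph{local model at $x$}. Put $H=G_x^0\otimes_kR$ in case (i),
and let $H$ be the torus $D(M/M_{\mathrm{tors}})$ in case (ii). Then $H$ is a
smooth closed normal subgroup of $G$ with connected fibers, $H_k=H_x$, and $G/H$
is finite and killed by some integer. Every $H$-module splits functorially as
$V=V^H\oplus V^\mv$, where $V^\mv$ is the sum of the non-trivial isotypic
components.

The morphisms $U\to\cX$ are flat and jointly surjective. So they detect the
vanishing of a map of quasi-coherent sheaves. They also detect smoothness and
finiteness of a representable morphism of finite type to $\cX$: descend to the
local rings of a smooth chart, and spread out.

For $T\to U$, let $\cH_T\subset\Stab_T\subset G_T$ denote the base changes of
$\cH$, $I\cX$ and $G$. By flatness, $\cH_U$ is the schematic image of $[q]$ on
$\Stab_U$ for all sufficiently divisible $q$. Hence
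\begin{equation}\label{eq.inclusion}
\cH_T\subset H_T\quad\text{for every } T\to U.
\end{equation}

\begin{lemma}\label{lem.fixed}
Consider a local model at a point $x$ with $d(x)=n$. For a noetherian scheme $T$
over $U$, the following are equivalent.
\begin{enumerate}
\item[(a)] $T\to\cX$ factors through $\Xmax$.
\item[(b)] $\cH_T=H_T$.
\item[(c)] $H_T\subset\Stab_T$.
\item[(d)] $\Stab_T$ has a closed subgroup $K$ which is flat over $T$ with fibers
of dimension $n$.
\end{enumerate}
Moreover, $\cI$ pulls back to the ideal $I\subset A$ generated by $A^\mv$.
\end{lemma}
\begin{proof}
Let $\mathfrak a$ be the ideal of $\cH_T$ in $H_T$. Since $H_T\to T$ is flat with
integral fibers, each associated point of $H_T$ is the generic point of a fiber.
So $\mathfrak a=0$ as soon as $\mathfrak a$ vanishes near the unit section.

The $m$th infinitesimal neighborhood of the unit section in $H_T$ is locally
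free of rank $\binom{m+n}{n}$ over $T$. Thus (a) says that $\mathfrak a$ lies in
every power of the ideal of the unit section. By Krull's intersection theorem
this is equivalent to (b). Clearly (b)$\Rightarrow$(c)$\Rightarrow$(d).

Assume (d). For sufficiently divisible $q$ we have a morphism
$[q]\colon K\to H_T$ which factors through $\cH_T$. Each geometric fiber $K_t$
contains $H_t$, and $[q]\colon K_t\to H_t$ is flat at the identity. Indeed, in
case (i) it is \'etale there, its differential being multiplication by $q$. In
case (ii) it restricts to a surjective homomorphism from the open subgroup
$K_t\cap D(M)_t$ to the torus $H_t$. By the fiberwise criterion,
$[q]\colon K\to H_T$ is flat on an open neighborhood of the unit section. The
image of this neighborhood is open, contains the unit section, and
$\mathfrak a$ vanishes on it. This gives (b).

Finally, (c) says that $A\to\Gamma(T,\cO_T)$ is $H$-equivariant for the trivial
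action on the target, that is, that it kills $A^\mv$.
\end{proof}

\subsection{The ideal of the maximal locus}
For a geometric point $x\colon\Spec k\to\cX$, let $N_x$ be the conormal space of
the immersion $BG_x\to\cX\times_S\Spec k$. An ideal $\cK\subset\cO_\cX$ which
vanishes at $x$ gives a $G_x$-equivariant map $\cK(x)\to N_x$. Parts (2) and (3)
below are needed only for assertion (1c) of the theorem.

\begin{proposition}\label{prop.ideal}
The points of $\Xmax$ are those with $d=n$. At any such geometric point $x$:
\begin{enumerate}
\item $\cI(x)^{H_x}=0$;
\item the map $\cI(x)\to N_x$ is injective;
\item an ideal $\cK\subset\cO_\cX$ with $\cK(x)^{H_x}=0$ is contained in $\cI$
near $x$.
\end{enumerate}
\end{proposition}
\begin{proof}
On a local model where $H$ has relative dimension $n$, the first claim is the
equivalence of (a) and (d) for $T$ the spectrum of a field. On any other local
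model $d<n$ everywhere. There $\cP^1$ is locally generated by $n$ elements by
\eqref{eq.inclusion}, so $\cI$ is the unit ideal.

Now take a local model at $x$, and let $\fm\subset A$ be the ideal of $u$. Then
$\cI(x)=I/\fm I$. Since $A=R+\fm$, the map $A^\mv\to I/\fm I$ is surjective. This
proves (1).

For (2) it suffices to show that the composite
$I/\fm I\to N_x\to\fm/(\fm^2+\fm_RA)$ is injective. From $A=A^H\oplus A^\mv$ and
$\fm=\fm^H\oplus A^\mv$ we get
\[
\fm^2+\fm_RA\subset A^H+\fm I.
\]
Projecting to $A^\mv$, we see that an element of $A^\mv$ which lies in the left
side lies in $\fm I$.

For (3), let $J\subset A$ be the pullback of $\cK$. By hypothesis $J^H$ maps to
zero in $J/\fm J$, so $J^\mv\subset I$ generates $J$ at $u$. Thus the coherent
sheaf $(\cK+\cI)/\cI$ vanishes at $x$, and hence near $x$.
\end{proof}

\subsection{Gerbes over tame stacks}
\begin{proposition}\label{prop.gerbe}
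Suppose that $d=n$ everywhere. An open substack $\cU\subset\cX$ is a gerbe over a
tame stack if and only if $\cI|_\cU=0$. If $n=0$, then $\cX$ is tame.
\end{proposition}
\begin{proof}
If $\cU\to\cT$ is a gerbe, its relative inertia is flat over $\cU$. If $\cT$ has
finite inertia, the relative inertia is also closed in $I\cU$, with fibers of
dimension $n$. So $\cI|_\cU=0$ by (d)$\Rightarrow$(a) of Lemma \ref{lem.fixed}.

Conversely, suppose that $\cI|_\cU=0$. By (a)$\Rightarrow$(b), $\cH|_\cU$ is a
closed subgroup of $I\cU$, smooth over $\cU$. Rigidification along a flat finitely
presented subgroup of the inertia \cite[Theorem A.1]{AOV08} gives a gerbe
$\cU\to\cT$ such that $I\cT$ pulls back to $I\cU/\cH$. On a local model this
quotient is a closed subgroup of the pullback of $G/H$, so it is finite. Its
fibers are linearly reductive, because by (G2) every point of $\cX$ is closed in
its fiber and has linearly reductive stabilizer. So $\cT$ is tame.

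If $n=0$, then $H$ is trivial in every local model. So $\cI=0$, the group $\cH$ is
trivial, and for $\cU=\cX$ we get $\cT=\cX$.
\end{proof}

\section{The proof of Theorem \ref{thm.main}}

\subsection{The inductive step}
Suppose that $\cX\ne\cX^s$, and let $n$ be the maximum of $d$ on $\cX\sm\cX^s$.
The closed set $\{d>n\}$ consists of stable points. It is therefore open (Lemma
\ref{lem.stable}), and is the inverse image of an open and closed subset of $X$.
We leave this part of $\cX$ untouched, and so assume that $n$ is the maximum of
$d$ on $\cX$. Let $\Xmax$ and $\cI$ be as in Section \ref{sec.fixed}.

Let $Z^\circ$ be the interior of the closed set $|\Xmax|=\{d=n\}$. Let $\cY$ be
the schematic closure of the open substack $\cX\sm\overline{Z^\circ}$, and let
$\cK$ be its ideal. Then $|\cY|=|\cX|\sm Z^\circ$. We take as center
\[
\cC=\Xmax\cap\cY,\qquad\text{with ideal }\cI+\cK.
\]
By Lemma \ref{lem.stable}, $|\cC|=\{d=n\}\sm\cX^s$, which is (1a).

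Let $f\colon\cX'\to\cX$ be the saturated blowup with center $\cC$, with
exceptional divisor $\cF$ and $\cL=\cO(-\cF)$. On the schematically dense open
$\cX'\sm\cF$ the map $f$ is an open immersion. So $f^{-1}(\cE)$ is an effective
Cartier divisor, and so is $\cE'=\cF+f^{-1}(\cE)$. This is (1b).

Since $\cX^s$ is a union of fibers of $\pi$ and misses $\cC$, it lies over
$X\sm\pi(\cC)$. Proposition \ref{prop.blowup} now gives (2b) and (2c). It also
identifies $\cX^s$ with a dense open substack of $\cX'$ consisting of stable
points, which gives (2a). Assertion (3) is the next proposition.

\begin{proposition}\label{prop.drop}
We have $d\le n$ on $\cX'$, and every point of $\cX'$ with $d=n$ is stable.
\end{proposition}
\begin{proof}
The inequality holds because $f$ is representable. Consider the surjection
$f^*\cI\oplus f^*\cK\to\cL$, and let $\cW\subset\cX'$ be the open substack where
$f^*\cK\to\cL$ is surjective. By Lemma \ref{lem.stable} it is enough to show that
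$|\cW|=\{d=n\}$.

The map $f$ embeds $\cW\sm\cF$ as an open substack of $\cX\sm\cY$, where $d=n$.
As $\cW\sm\cF$ is dense in $\cW$, semicontinuity gives $d=n$ on $\cW$.

Conversely, let $x'$ be a geometric point with $d(x')=n$, and let $x=f(x')$. Then
$d(x)=n$ and $H_x\subset G_{x'}\subset G_x$. By the definition of $\cX'$, some
power $\cL^m(x')$ with $m>0$ is spanned by a $G_{x'}$-invariant vector. The group
$H_x$ is reduced and connected, so it has no non-trivial character of finite
order. It therefore acts trivially on $\cL(x')$. Since $H_x$ is linearly
reductive and $\cI(x)^{H_x}=0$ (Proposition \ref{prop.ideal}), the equivariant
map $\cI(x)\to\cL(x')$ is zero. Hence $x'\in\cW$.
\end{proof}

\subsection{Smoothness and normal crossings}
We prove (1c). Suppose that $\cX$ is smooth over $S$ and that $\cE$ is snc. Let
$x\colon\Spec k\to\Xmax$ be a geometric point, and lift it to a point $v$ of a
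smooth chart $V\to\cX$. The inverse image of $BG_x$ in $V\times_S\Spec k$ is
smooth over $k$, because $BG_x$ is. Hence $N_x\subset\Omega_{V/S}(v)$.

Let $\cE_1,\dots,\cE_b$ be the divisors $\cE_i$ which pass through $x$, with local
equations $t_1,\dots,t_b$ at $v$. The differentials $dt_i$ are independent at
$v$, and each spans a $G_x$-stable line in $N_x$, the image of $\cO(-\cE_i)(x)$.
Number them so that $H_x$ acts trivially on the first $a$ lines and
non-trivially on the others.

By Proposition \ref{prop.ideal}(3), the functions $t_{a+1},\dots,t_b$ lie in
$\cI$ near $v$. Extend them to a minimal system of generators
$t_{a+1},\dots,t_c$ of $\cI$ at $v$. By parts (1) and (2) of that proposition,
$dt_{a+1},\dots,dt_c$ form a basis of a subspace of $N_x$ which meets $N_x^{H_x}$
trivially. So $dt_1,\dots,dt_c$ are independent, and
\[
(t_1,\dots,t_c)\colon V\to\mathbb A^c_S
\]
is smooth near $v$. There the $\cE_i$ are the inverse images of distinct
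coordinate hyperplanes, and $\Xmax$ is the inverse image of a coordinate
subspace.

In particular $\Xmax$ is smooth over $S$, and near each of its points it is
either all of $\cX$ or nowhere dense. So $Z^\circ$ is closed, $\cY$ is its open
complement, and $\cC$ is a union of connected components of $\Xmax$. Thus $\cC$ is
smooth over $S$.

The blowup of $\mathbb A^c_S$ along a coordinate subspace is covered by affine
spaces over $S$. In each of them, the exceptional divisor and the non-empty
strict transforms of the coordinate hyperplanes are distinct coordinate
hyperplanes. Since blowing up commutes with flat base change, $\cX'$ is smooth
over $S$, and $\cE'$ is snc, its components being the strict transforms of the
$\cE_i$ and the connected components of $\cF$.

\subsection{Completion of the proof}
Repeat the inductive step. It involves no choices, and its center does not
depend on $\cE$. By (3) we reach a stack $\cX_r$ all of whose points are stable.
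Then $\pi_r$ is a closed continuous bijection, and $d$ is locally constant by
Lemma \ref{lem.stable}. This is (4a).

Each $f_{\ell+1}$ is an isomorphism over $\cX_\ell^s$, whose inverse image
consists of stable points. Together with (2b) this gives (4b), the last claim
holding because $\cE_r$ is Cartier.

For (4c) and (4d) we apply Proposition \ref{prop.gerbe} to each connected
component of $\cX_r$, writing $\cI$ for the corresponding ideal. If $\pi$ is
properly stable, then $d=0$ by (2a) and (4a), so $\cX_r$ is tame. If $\cX^s\sm\cE$
is a gerbe over a tame stack, then $\cI$ vanishes on this schematically dense
open substack. So $\cI=0$, and $\cX_r$ is a gerbe over a tame stack. The ideal
$\cI$ is nilpotent by Proposition \ref{prop.ideal}. So if $\cX^s$ is reduced, then
$\cI$ vanishes on $\cX^s\sm\cE$, which is therefore a gerbe over a tame stack.

Let $\cT$ be the tame stack in either case. Maps from $\cX_r$ to algebraic spaces
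factor uniquely through $\cT$, so by (G1) the coarse moduli space of $\cT$ is
$X_r$. The map $\cT\to X_r$ is proper and surjective by the Keel--Mori theorem
(see \cite[Section 3]{AOV08}). The map $X_r\to X$ is proper, and it is surjective
because its image contains the dense set $\pi(\cX^s)$. So $\cT\to X$ is proper and
surjective, and $\cT$ is separated if and only if $X$ is. \qed

\begin{remark}
In \cite[Appendix C]{ER21}, the maximal locus is characterized by the existence
of a smooth closed subgroup of the inertia with connected $n$-dimensional
fibers. This condition lies between (b) and (d) of Lemma \ref{lem.fixed}, so it
defines the same substack as Definition \ref{def.max}. The substack $\cY$ is the
one used in \cite[Section 8]{ER21}. Thus the sequence constructed here is the
sequence of Edidin and Rydh.
\end{remark}

\appendix
\section{Local structure over a complete local ring}\label{app.local}
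We prove Proposition \ref{prop.model}. The plan, which is to lift to
infinitesimal neighborhoods and then algebraize, is that of \cite{AHR20,AHR26},
as is the use of Chevalley's lemma. Lemma \ref{lem.complete} is a special case of
coherent completeness \cite[Theorem 1.6]{AHR26}. We prove it directly, using the
Eilenberg--Watts description of right exact functors.

Lift the geometric point to an \'etale chart of $X$. The local ring there has a
flat noetherian local extension with residue field $k$
\cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}. Let $R$ be its completion, and replace
$\cX$ by $\cX\times_X\Spec R$. By (G1) and (G2), the functor
$\Gamma=\Gamma(\cX,-)$ is exact and takes coherent sheaves to finite $R$-modules,
and
\begin{equation}\label{eq.local}
\text{every non-empty closed subset of $\cX$ contains $x$.}
\end{equation}
Let $\fn$ be the ideal of the closed substack $BG_x$. In this appendix we write
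$\cX_j=V(\fn^{j+1})$ and $F_j=F/\fn^{j+1}F$. Since $G_x$ is linearly reductive,
quasi-coherent sheaves on $\cX_0=BG_x$ have no higher cohomology. Recall that
every quasi-coherent sheaf on $\cX$ is the union of its coherent subsheaves
\cite[Proposition 15.4]{LMB00}, and that inverse limits are exact on systems of
$R$-modules of finite length.

\begin{lemma}\label{lem.complete}
\leavevmode
\begin{enumerate}
\item $\Gamma(F)=\varprojlim\Gamma(F_j)$ for every coherent sheaf $F$.
\item Every vector bundle $V_0$ on $\cX_0$ extends to a vector bundle on $\cX$.
\item $\Hom(F,\cO_\cX)=\varprojlim\Hom(F,\cO_{\cX_j})$ for every quasi-coherent
sheaf $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $\Gamma(F_j)=\Gamma(F)/\Gamma(\fn^{j+1}F)$. The submodules
$\Gamma(\fn^jF)$ contain $\fm_R^j\Gamma(F)$, and their intersection is zero by
Krull's theorem and \eqref{eq.local}. Chevalley's lemma states that, in a finite
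module over a complete noetherian local ring, a decreasing sequence of
submodules with zero intersection tends to zero in the adic topology. So our
submodules define the $\fm_R$-adic topology, for which $\Gamma(F)$ is complete.

(2) The obstructions to extending $V_0$ successively to vector bundles $V_j$ on
$\cX_j$ lie in groups $H^2(\cX_0,-)$, so they vanish. For coherent $E$ put
\[
\Phi(E)=\varprojlim\Gamma(V_j\otimes E).
\]
This functor is right exact. Extend it to quasi-coherent sheaves by filtered
colimits, so that it preserves all colimits. Every morphism
$p\colon\Spec B\to\cX$ is affine, so the functor $N\mapsto\Phi(p_*N)$ on
$B$-modules preserves colimits as well. Taking a free presentation of $N$ shows
that
\[
\Phi(p_*B)\otimes_BN=\Phi(p_*N).
\]
Hence the modules $P(B)=\Phi(p_*B)$ are compatible with base change, and form a
quasi-coherent sheaf $P$ on $\cX$. If $p$ factors through $\cX_j$, then
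$P(B)=\Gamma(V_j\otimes p_*B)=V_j(B)$. Thus $P_j=V_j$.

Choose a coherent subsheaf $F\subset P$ which surjects onto $V_0$. By Nakayama's
lemma it surjects onto every $V_j$. Using (1) we obtain surjections
\[
\Gamma(F\otimes E)=\varprojlim\Gamma(F_j\otimes E)\longrightarrow\Phi(E),
\]
natural in the coherent sheaf $E$. Passing to colimits and taking $E=p_*B$ gives
compatible surjections $F(B)\to P(B)$. So $P$ is coherent. Since every $P_j$ is
locally free, $P$ is locally free at $x$ by the local criterion of flatness, and
hence everywhere by \eqref{eq.local}.

(3) For a vector bundle this is (1) applied to its dual. Both sides turn colimits
into limits, so it suffices to show that each coherent $F$ is a quotient of a
vector bundle. By (2), the vector bundle $F_0$ on $BG_x$ extends to a vector
bundle $P$. As $\Hom(P,-)$ is exact, the map $P\to F_0$ lifts to $P\to F$. The
lift is surjective by \eqref{eq.local}.
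\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.model}]
\emph{The group.} In characteristic $0$, choose a coefficient field $k\subset R$
and put $G=G_x\otimes_kR$. In characteristic $p$, Nagata's theorem
\cite[IV, \S3, 3.6]{DG70} says that $G_x$ is an extension of a finite constant
group $\Delta$ of order prime to $p$ by a diagonalizable group $D(M)$. The
extension is given by an action of $\Delta$ on $M$ and a $2$-cocycle with values
in $\Hom(M,k^\times)$. Composing the cocycle with the Teichm\"uller section
$k^\times\to R^\times$ defines a lift $G$ over $R$.

In both cases $BG$ is cohomologically affine, and $G$ is a closed subgroup of
some $\GL_{N,R}$; in the second case, induce a non-zero faithful representation
from $D(M)$. The algebraic space $\GL_N/G$ is smooth over $R$. It is affine over
$BG$, hence cohomologically affine, hence affine by Serre's criterion
\cite[Proposition 3.3]{Alp13}. So $BG\to B\GL_N$ is smooth and affine.

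\emph{The torsor.} By Lemma \ref{lem.complete}(2), the composite
$\cX_0=BG_x\to BG\to B\GL_N$ extends to $\cX$. The smooth affine morphism
\[
\Spec_\cX\cB=\cX\times_{B\GL_N}BG\longrightarrow\cX
\]
then has a section over $\cX_0$. The obstructions to extending it successively
over the $\cX_j$ lie in groups $H^1(\cX_0,-)$, so they vanish. By Lemma
\ref{lem.complete}(3), the resulting algebra maps $\cB\to\cO_{\cX_j}$ come from a
linear map $\cB\to\cO_\cX$. This is an algebra map, by the same statement for
$\cB\otimes\cB$ and $\cO_\cX$. We obtain a morphism $\phi\colon\cX\to BG$
extending $BG_x\to BG$. Let $\tau\colon U\to\cX$ be the corresponding $G$-torsor.
Then $\tau^{-1}(\cX_0)=\Spec k$ is a closed fixed point $u$, and it remains to
show that the stack $U$ is an affine scheme.

\emph{Affineness.} Since $U$ is affine over $\cX$, it is cohomologically affine.
So for coherent $F$ on $\cX$, the restriction $\Gamma(U,\tau^*F)\to F(x)$ to $u$
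is surjective. By flat base change, this says that $\phi^*\phi_*F\to F$ is
surjective at $x$. It is then surjective everywhere by \eqref{eq.local}. Hence
$\tau^*F$ is globally generated for every coherent $F$, and so for every
quasi-coherent $F$.

Take $F=p_*\cO_V$ for a smooth surjection $p\colon V\to\cX$ with $V$ affine, and
let $W$ be the affine scheme $V\times_\cX U$. Global generation says that the
graph $W\to U\times_RW$ is a closed immersion. This graph is the base change of
the diagonal of $U$ along the smooth surjection $U\times_RW\to U\times_RU$. So
$U$ is a separated algebraic space, and it is affine by Serre's criterion.
\end{proof}

\end{document}
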